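\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remarks}[claim]{Remarks}
\newenvironment{proof}[1][Proof]{\noindent\textsl{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}

\title{A $\delta$ interaction of codimension two\\ as a limit of squeezed potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.} We consider Schr\"odinger operators with an attractive potential squeezed to a curve or a graph in $\R^3$, or more generally, to a set of codimension two in $\R^d$. We prove that with a logarithmically renormalized coupling they converge in the norm resolvent sense to the Hamiltonian with a $\delta$ interaction supported by this set. No smoothness is required, only a Carleson condition on the density of the support, uniform at infinity. For curves and finite graphs the Carleson condition is necessary and sufficient for the binding energy to stay of the same order as that of a straight wire. Without it the spectrum can escape to $-\infty$, even for a $C^1$ curve.}
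\end{quote}

\section{Introduction}

A $\delta$ interaction is meant to represent a deep and narrow potential well, and this reading is justified only when one shows that it is a limit of such wells. For point interactions the limit is classical \cite{AGHH}. It is also understood for ``leaky'' structures of codimension one: norm resolvent convergence was proved for planar curves in \cite{EI} and for $C^2$ hypersurfaces in \cite{BEHL}.

A wire in space, however, has codimension two. The corresponding operators have been constructed by several methods \cite{Ku, Te, Po, EK, BFKLR}, also for curves with corners \cite{Sh}, and much is known about their spectra, see the review \cite{Ex}. The question whether they are limits of potential wells has, to our knowledge, remained open even for a smooth bent curve. The closest results concern flat supports. For a straight line one separates variables and uses \cite[Sec.~I.5]{AGHH}. For the union of the collision planes of $N$ particles in $\R^2$, where the limiting operator is that of \cite{DFT}, the convergence was proved in \cite{GQT, GH}.

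The difficulty is that the Birman--Schwinger operator of a well of width $\eps$ diverges as $\ln(1/\eps)$, and the limit is decided by the next term. Errors which are harmless in codimension one thus add up over all the length scales between $\eps$ and one. If the support has vertices or is not smooth, we cannot remove them by passing to tubular coordinates.

Our method is to decompose the Birman--Schwinger operator into contributions of the individual scales, and to compare each of them with its flat counterpart through the density of the support alone. For a curve the density has a one-sided bound, because a chord is never longer than its arc. In \cite{EI, EK} this sign was used to produce bound states; here it turns our sufficient condition into a necessary one. We also employ several other known devices: writing the renormalized operator as a potential minus a nonlocal Dirichlet form \cite{Te, DFT}, renormalizing by means of the heat kernel (used for a different model on curves in \cite{KT}), and Carleson conditions of the type familiar from quantitative rectifiability \cite{DS}.

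The main result is Theorem~\ref{main}. It establishes the norm resolvent convergence for tubes with an arbitrary bounded attractive profile built over a graph with $C^2$ edges, and for mollifications of a wide class of nonsmooth sets in any dimension. It also characterizes the supports for which the wells have the natural energy scale. For a chord-arc curve with the unit tangent $\gamma'$ the criterion reads
\begin{equation}\label{tangent}
\int_I\!\int_I\frac{|\gamma'(u)-\gamma'(v)|^2}{|u-v|}\,du\,dv\le C|I|\quad\text{for all intervals with }|I|\le1 .
\end{equation}

\section{The support and the squeezed potentials}

Let $d\ge3$ and $n:=d-2$. Throughout, $\mu\ne0$ is a Borel measure on $\R^d$ with the support $\Gamma$, such that $\sup_z\mu(B(z,1))<\infty$. For a curve or a graph in $\R^3$ it is the length measure. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$, applied to functions, refer to $L^2(\mu)$, and $c,C$ are positive constants which may change from line to line.

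With $v_n$ being the volume of the unit ball in $\R^n$, we introduce the density and its accumulated excess and deficit,
$$
\theta(x,r):=\frac{\mu(B(x,r))}{v_nr^n}\,,\qquad X_\pm(x,R):=\int_0^R\big(\theta(x,r)-1\big)_\pm\frac{dr}{r}\,,
$$
and we put $X:=X_++X_-$. We will use the following assumptions, in which $z\in\R^d$ and $r,R\in(0,1]$ are arbitrary:
\begin{description}
\item{(a1)} $\theta(x,r)\ge c$ for $x\in\Gamma$, and $\int_{B(z,R)}X_-(x,R)\,d\mu(x)\le CR^n$,
\item{(a2)} $\int_{B(z,R)}X_+(x,R)\,d\mu(x)\le CR^n$,
\item{(a3)} $\sup_z\int_{B(z,1)}X(x,\rho)\,d\mu(x)\to0$ as $\rho\to0$.
\end{description}
The essential one is (a2). The first holds for any graph with finitely many locally rectifiable simple edges. Indeed, if $x$ has the arc distance $\ell$ from the ends of its edge, then $\theta(x,r)\ge1$ for $r\le\ell$. Hence $X_-(x,R)\le\ln_+(R/\ell)$, and the integral of this function over an edge is at most $2R$. The third assumption follows from the first two by dominated convergence if $\Gamma$ is compact or $\mu$ is periodic with a compact period cell.

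Monotonicity of $r\mapsto\mu(B(x,r))$ gives
\begin{equation}\label{Xlow}
X_+(x,R)\ge\big(2^{-n}\theta(x,R/2)-1\big)\ln2 .
\end{equation}
Under (a2), the number $m=\mu(B(z,R/4))$ therefore satisfies $m(cmR^{-n}-1)\le CR^n$. Consequently,
\begin{equation}\label{growth}
\mu(B(z,r))\le Cr^n(1+r^2)\quad\text{for all }z\in\R^d,\ r>0 .
\end{equation}

We call $\Gamma\subset\R^3$ a \emph{regular graph} if it is a union of at most countably many $C^2$ edges, finite or infinite, which meet only at their endpoints (vertices), have uniformly bounded curvatures and lengths bounded away from zero, and satisfy
\begin{equation}\label{nocusp}
|x-x'|\ge c\min\{1,d_\Gamma(x,x')\}\,,\quad x,x'\in\Gamma,
\end{equation}
where $d_\Gamma$ is the distance along $\Gamma$. We parametrize the edges by arc length as $\gamma_j(s)$, choose any uniformly Lipschitz orthonormal normal frames $(e_{j1},e_{j2})$, and put $\Phi_j(s,y):=\gamma_j(s)+y_1e_{j1}(s)+y_2e_{j2}(s)$.

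We consider two families of potentials, with $\eps>0$ small.
\begin{description}
\item{(A)} \emph{Mollified support.} Let $\varphi$ be a bounded radial probability density supported in the unit ball of $\R^d$, and $\varphi_\eps:=\eps^{-d}\varphi(\cdot/\eps)$. We set $V_\eps:=\varphi_\eps*\mu$. The transverse profile is $W(y):=\int_{\R^n}\varphi(u,y)\,du$, $y\in\R^2$.
\item{(B)} \emph{Tubes over a regular graph.} Let $W$ be any bounded probability density supported in the unit disc. We set $V_\eps(z):=\eps^{-2}\sum W(y/\eps)$, the sum running over all $(j,s,y)$ with $\Phi_j(s,y)=z$.
\end{description}
To treat them together we use probability measures $\nu_x$, $x\in\Gamma$, supported within the distance $\eps$ from $x$. In case (A) we put $d\nu_x(z)=\varphi_\eps(z-x)dz$. In case (B), for $x=\gamma_j(s)$, we let $\nu_x$ be the image of $W(y)dy$ under $y\mapsto\Phi_j(s,\eps y)$. Let $\tilde V_\eps$ be the density of the measure $\int\nu_x\,d\mu(x)$. In case (A) we have $\tilde V_\eps=V_\eps$, and (\ref{growth}) implies $\tilde V_\eps\le C\eps^{-2}$. The other case is covered by the following claim, proved in the appendix.

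\begin{lemma}\label{graph}
A regular graph satisfies (a1)--(a3). In case (B) we have $\tilde V_\eps\le C\eps^{-2}$ and $(1-C\eps)\tilde V_\eps\le V_\eps\le(1+C\eps)\tilde V_\eps$.
\end{lemma}

Given $\alpha\in\R$, we study the operators $H^\alpha_\eps:=-\Delta-\lambda_\eps V_\eps$ in $L^2(\R^d)$, where
\begin{equation}\label{coupling}
\frac1{\lambda_\eps}=\alpha+\frac1{2\pi}\iint W(y)W(y')\ln\frac1{\eps|y-y'|}\,dy\,dy'+o(1)\quad\text{as }\eps\to0 .
\end{equation}
We will also need the numbers
$$
s_\kappa:=\frac1{2\pi}\Big(\psi(1)-\ln\frac\kappa2\Big),\qquad\zeta_\alpha:=-4\e^{2\psi(1)-4\pi\alpha},
$$
where $-\psi(1)$ is Euler's constant. The second one is the spectral threshold of a straight wire with the coupling $\alpha$, and they are related by
\begin{equation}\label{alphas}
\alpha-s_\kappa=\frac1{4\pi}\ln\frac{\kappa^2}{|\zeta_\alpha|}\,.
\end{equation}

\section{The renormalized operator on the support}

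In this section and the next one we assume (a1), (a2) and $\kappa\ge1$. The free resolvent $G:=(-\Delta+\kappa^2)^{-1}$ is the convolution with
$$
G(x)=\int_0^\infty g_t(x)\,d\omega(t),\quad g_t(x):=\frac{\e^{-|x|^2/4t}}{(4\pi t)^{n/2}}\,,\quad d\omega(t):=\frac{\e^{-\kappa^2t}}{4\pi t}\,dt .
$$
Let $T_t$ be the operator in $L^2(\mu)$ with the kernel $g_t(x-x')$. It is non-negative, because the Gaussian is positive definite. The function $\Theta_t:=g_t*\mu$ is an average of the density,
\begin{equation}\label{Theta}
\Theta_t(x)=\int_0^\infty\theta(x,\rho\sqrt t)\,w(\rho)\,d\rho ,
\end{equation}
where $w$ is the probability density proportional to $\rho^{n+1}\e^{-\rho^2/4}$. Thus $\Theta_t\le C(1+t)$, and the Schur test gives the same bound for $\|T_t\|$. Moreover, there is an $M>1$ such that $M^{-1}\le\Theta_t\le M$ on $\Gamma$ for $t\le1$. We put $P_tf:=\Theta_t^{-1}T_tf$ and introduce the quadratic forms
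\begin{align*}
e_t[f]&:=\frac12\iint g_t(x-x')|f(x)-f(x')|^2d\mu(x)\,d\mu(x'),\\
k_t[f]&:=\|f\|^2-(f,T_tf)=e_t[f]-\int(\Theta_t-1)|f|^2d\mu,\\
j_t[f]&:=\int|\Theta_t-1|\,|P_tf|^2d\mu .
\end{align*}
The first observation is that the potential term in $k_t$ never uses up the whole of $e_t$, however large $M$ may be.

\begin{lemma}\label{onescale}
For $t\le1$ we have $\|f-P_tf\|^2\le Me_t[f]$ and
$$
M^{-2}e_t[f]-(1+M)j_t[f]\le k_t[f]\le(1+2M)e_t[f]+2j_t[f].
$$
\end{lemma}
\begin{proof}
The operator $P_t$ is self-adjoint in $L^2(\Theta_t\mu)$, where the forms of $P_t$ and $1-P_t$ are $(f,T_tf)$ and $e_t[f]$, respectively. Hence $0\le P_t\le1$, so $(1-P_t)^2\le1-P_t$, that is,
\begin{equation}\label{defect}
\int\Theta_t|f-P_tf|^2d\mu\le e_t[f].
\end{equation}
This gives the first claim. For the lower bound we combine (\ref{defect}) with $(\Theta_t-1)_+\le(1-M^{-1})\Theta_t$ and
$$
|f|^2\le(1+M^{-1})|f-P_tf|^2+(1+M)|P_tf|^2 .
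$$
For the upper one we use $(1-\Theta_t)_+\le M\Theta_t$ and $|f|^2\le2|f-P_tf|^2+2|P_tf|^2$.
\end{proof}

To sum over the scales we employ the majorant $F(x):=\int\e^{-|x-z|}|f(z)|\,d\mu(z)$. It satisfies $F(x')\le\e^{|x-x'|}F(x)$. The Schwarz inequality and Fubini's theorem give, for any $u\ge0$,
\begin{equation}\label{F}
\int F^2u\,d\mu\le C\|f\|^2\sup_z\int_{B(z,1)}u\,d\mu .
\end{equation}
Since $g_t(x)+|\nabla g_t(x)|\le Ct^{-(n+1)/2}\e^{-|x|}$ for $t\le1$, we have on $\Gamma$
\begin{equation}\label{lip}
\begin{split}
|P_tf(x)|&\le Ct^{-d}F(x),\\
|P_tf(x)-P_tf(x')|&\le Ct^{-d}|x-x'|\,\e^{|x-x'|}F(x).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{smooth}
e_u[P_tf]\le Cu\,t^{-2d}\|f\|^2\quad\text{for }u,t\le1 .
\end{equation}
For $0\le\delta\le1$ we denote
$$
N_\delta[f]:=\|f\|^2+\int_\delta^1e_t[f]\,\frac{dt}t\,,\qquad J_\delta[f]:=\int_0^\delta j_t[f]\,\frac{dt}t\,.
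$$

\begin{lemma}\label{carleson}
$J_1[f]\le C\|f\|^2$.
\end{lemma}
\begin{proof}
This is Carleson's embedding argument, cf.\ \cite[Chap.~II]{St}. By (\ref{Theta}) and (\ref{growth}) we have for $R\le1$
\begin{equation}\label{ThetaX}
\begin{split}
\int_0^{R^2}|\Theta_t(x)-1|\,\frac{dt}t&\le2\int_0^\infty X(x,R\rho)\,w(\rho)\,d\rho,\\
X(x,R\rho)&\le X(x,R)+C(1+\rho^2)\ln_+\rho .
\end{split}
\end{equation}
Hence the measure $dm:=|\Theta_t-1|\,d\mu\,dt/t$ on $\Gamma\times(0,1]$ gives the set $B(z,3R)\times(0,4R^2]$ a mass not exceeding $CR^n$.

Let $f^*$ be the sum of $F$ and the centred Hardy--Littlewood maximal function of $f$ with respect to $\mu$. Then $\|f^*\|\le C\|f\|$ by (\ref{F}) and the maximal theorem for Radon measures \cite[Chap.~2]{Ma}. If $x,x'\in\Gamma$ and $|x-x'|\le\sqrt t\le1$, then $g_t(x-\cdot)\le Cg_{2t}(x'-\cdot)$, and therefore $|P_tf(x)|\le Cf^*(x')$.

Consider the set $U:=\{(x,t):|P_tf(x)|>b\}$ with $b>0$. By the Vitali lemma there are $(x_i,t_i)\in U$ such that the balls $B(x_i,\sqrt{t_i})$ are disjoint and the sets $B(x_i,3\sqrt{t_i})\times(0,4t_i]$ cover $U$. The lower density bound then yields
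$$
m(U)\le C\sum_it_i^{n/2}\le C\sum_i\mu(B(x_i,\sqrt{t_i}))\le C\mu(\{f^*>b/C\}).
$$
It remains to integrate with respect to $2b\,db$.
\end{proof}

A family of forms $b_\delta$ will be called \emph{negligible} if $|b_\delta[f]|\le o(1)N_\delta[f]$ as $\delta\to0$, uniformly in $f$.

\begin{lemma}\label{negl}
Let $b_\delta$ be uniformly bounded Hermitian forms on $L^2(\mu)$. Suppose that for each $t_0\in(0,1)$ we have $b_\delta[P_tf]\to0$ as $\delta\to0$, uniformly in $t\in[t_0,1]$ and $\|f\|\le1$. Then $b_\delta$ is negligible. In particular, $J_\delta$ is negligible if (a3) holds.
\end{lemma}
\begin{proof}
For $\delta<t_0$ and a given $f$ there is a $t\in[t_0,1]$ with $e_t[f]\le N_\delta[f]/|\ln t_0|$. By Lemma~\ref{onescale},
$$
|b_\delta[f]|\le|b_\delta[P_tf]|+C\|f\|\,\|f-P_tf\|\le\big(o(1)+C|\ln t_0|^{-1/2}\big)N_\delta[f],
$$
and $t_0$ is arbitrary. As for $J_\delta$, it is uniformly bounded by Lemma~\ref{carleson}, and (\ref{lip}) gives $|P_uP_tf|\le Ct_0^{-d}F$ for $u\le1$. By (\ref{F}) and (\ref{ThetaX}),
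$$
J_\delta[P_tf]\le Ct_0^{-2d}\|f\|^2\int_0^\infty\Big(\sup_z\int_{B(z,1)}X(x,\rho\sqrt\delta)\,d\mu(x)\Big)w(\rho)\,d\rho ,
$$
which tends to zero by (a3) and dominated convergence.
\end{proof}

Now we define the renormalized forms
\begin{equation}\label{q}
q_\delta[f]:=s_\kappa\|f\|^2-\int_\delta^\infty k_t[f]\,d\omega(t),\qquad a_\delta[f]:=\alpha\|f\|^2-q_\delta[f].
\end{equation}
They are bounded for $\delta>0$. For $\delta=0$ we take the domain $\{f:N_0[f]<\infty\}$, on which the integral converges absolutely. Lemmas~\ref{onescale} and~\ref{carleson}, together with $\|T_t\|\le C(1+t)$, give
\begin{equation}\label{coerc}
(\alpha-s_\kappa-C_0)\|f\|^2+c\,\e^{-\kappa^2}N_\delta[f]\le a_\delta[f]\le C_{\alpha,\kappa}N_\delta[f],\quad0\le\delta\le1,
\end{equation}
where $C_0$ and $c$ do not depend on $\alpha$, $\kappa$ and $\delta$. The form $N_0$ is closed, being an increasing limit of bounded forms, and its domain contains the compactly supported Lipschitz functions. Hence $q_0$ is the form of a self-adjoint operator bounded from above, which we denote by $Q^\kappa$. Let $A_\delta$ be the operator associated with $a_\delta$, so that $A_0=\alpha-Q^\kappa$.

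\begin{lemma}\label{inverse}
If (a3) holds and $\alpha-s_\kappa\ge C_0+1$, then $\|A_\delta^{-1}-A_0^{-1}\|\to0$ as $\delta\to0$.
\end{lemma}
\begin{proof}
Here the constants may depend on $\alpha$ and $\kappa$. We have $A_\delta\ge1$. For $0\le\delta'\le\delta$, Lemma~\ref{onescale} gives $a_\delta\le a_{\delta'}+CJ_\delta$. By Lemma~\ref{negl} and (\ref{coerc}) we thus get
\begin{equation}\label{almost}
(1-\eta(\delta))\,a_\delta\le a_{\delta'}\,,\qquad\eta(\delta)\to0\ \text{ as }\delta\to0 .
\end{equation}
In particular, $A_0^{-1}\le A_\delta^{-1}+o(1)$.

To get the opposite inequality we smooth $f$ at a scale where it has little energy. Put $t_i:=\exp(-2^i)$, take a large integer $m$, and suppose that $0<\delta\le t_{2m}^{4d+1}$ and $a_\delta[f]\le1$. In the rest of the proof, $o(1)$ refers to $m\to\infty$ and is uniform in such $\delta$ and $f$.

The intervals $[t_i^2,t_i]$ with $m\le i<2m$ do not overlap, so one of them contributes at most $C/m$ to $N_\delta[f]$. Its logarithmic length is $2^i$, hence it contains a $t$ with $e_t[f]\le C2^{-i}/m$. Put $\tilde f:=P_tf$ and $\delta_1:=t_i^{4d+1}\ge\delta$. Since $\|A_{\delta_1}\|\le C|\ln\delta_1|\le C2^i$, we obtain
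$$
\|f-\tilde f\|^2\le C2^{-i}/m,\qquad a_{\delta_1}[f-\tilde f]\le C/m .
$$
By (\ref{almost}) we have $a_{\delta_1}[f]\le1+o(1)$, and consequently $a_{\delta_1}[\tilde f]\le1+o(1)$. The remaining scales are estimated by Lemmas~\ref{onescale}, \ref{negl} and (\ref{smooth}),
$$
a_0[\tilde f]-a_{\delta_1}[\tilde f]\le C\delta_1t^{-2d}+CJ_{\delta_1}[\tilde f]\le Ct_i+o(1)\,a_{\delta_1}[\tilde f]=o(1).
$$
For any $h\in L^2(\mu)$ it follows that
$$
|(h,f)|\le|(h,\tilde f)|+o(1)\|h\|\le(h,A_0^{-1}h)^{1/2}+o(1)\|h\| .
$$
The supremum of the left-hand side over $f$ is $(h,A_\delta^{-1}h)^{1/2}$. Hence $A_\delta^{-1}\le A_0^{-1}+o(1)$.
\end{proof}

\section{Comparison with a flat support}

Next we relate $A_\delta$ to the Birman--Schwinger operator of $\tilde V_\eps$. Let $\mathcal H_\eps$ be the $L^2$ space of the measure $d\nu_x(z)\,d\mu(x)$. Define $\tau_\eps:L^2(\R^d)\to\mathcal H_\eps$ and the isometry $\iota:L^2(\mu)\to\mathcal H_\eps$ by
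$$
(\tau_\eps\phi)(x,z):=\phi(z),\qquad(\iota f)(x,z):=f(x).
$$
Then $\tau_\eps^*\tau_\eps=\tilde V_\eps$, and $K_\eps:=\tau_\eps G\tau_\eps^*$ has the kernel $G(z-z')$. With $G^\eps:=\int_{\eps^2}^\infty g_t\,d\omega(t)$ we write
\begin{equation}\label{split}
K_\eps=\iota\Big(\int_{\eps^2}^\infty T_t\,d\omega(t)\Big)\iota^*+R_\eps,
\end{equation}
where $R_\eps$ has the kernel $G(z-z')-G^\eps(x-x')$. For $j=0,1,2$ we have, uniformly in $\kappa\ge1$,
\begin{equation}\label{kernels}
\begin{gathered}
|\nabla^jG(x)|\le C|x|^{-n-j}\e^{-|x|/2},\qquad|\nabla^jG^\eps(x)|\le C\eps^{-n-j},\\
|\nabla^j(G-G^\eps)(x)|\le C\eps|x|^{-n-j-1}\e^{-|x|/2}.
\end{gathered}
\end{equation}
These bounds follow by integrating $\e^{-t}|\nabla^jg_t(x)|\le Ct^{-(n+j)/2}\e^{-|x|^2/16t}\e^{-|x|/2}$ with respect to $dt/t$. For the last one we insert the factor $\eps t^{-1/2}\ge1$.

\begin{lemma}\label{schur}
The integral of the modulus of the kernel of $R_\eps$ over $(x',z')$ is bounded by a constant independent of $x,z,\eps$ and $\kappa\ge1$. For $L\ge4$, the region $|x-x'|\ge L\eps$ contributes at most $C/L$. In particular, $\|R_\eps\|\le C$.
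\end{lemma}
\begin{proof}
For $|x-x'|\ge4\eps$ the kernel is bounded by $C\eps|x-x'|^{-n-1}\e^{-|x-x'|/4}$ in view of (\ref{kernels}). Summing over dyadic shells and using (\ref{growth}) we get the bound $C/L$. The remaining region contributes at most
$$
\int_{B(z,6\eps)}G(z-z')\tilde V_\eps(z')\,dz'+C\eps^{-n}\mu(B(x,4\eps))\le C .
$$
The norm estimate follows from the Schur test.
\end{proof}

Let $\bar R_\eps(x,x')$ be the kernel of $\bar R_\eps:=\iota^*R_\eps\iota$, and put $\beta_\eps(x):=\int\bar R_\eps(x,x')\,d\mu(x')$. Suppose for a moment that $\Gamma$ is an $n$-plane, with a constant frame in case (B). Then $\Theta_t=1$, and integration of $G$ along the plane gives the two-dimensional Green function. Hence $\beta_\eps$ equals the constant
$$
\beta_\eps^0=\frac1{2\pi}\iint W(y)W(y')K_0(\kappa\eps|y-y'|)\,dy\,dy'-\int_{\eps^2}^\infty d\omega ,
$$
where $K_0$ is the Macdonald function. Lemma~\ref{schur} applied to the plane shows that $|\beta^0_\eps|\le C$.

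We return to a general support. The expansion $K_0(u)=\psi(1)-\ln(u/2)+o(1)$ as $u\to0$, combined with (\ref{coupling}), (\ref{q}) and (\ref{split}), gives for fixed $\alpha$ and $\kappa$
\begin{equation}\label{Lambda}
\Lambda_\eps:=\lambda_\eps^{-1}-\iota^*K_\eps\iota=A_{\eps^2}+(\beta_\eps^0-\bar R_\eps)+o(1),
\end{equation}
where the last term is a multiple of the identity.

\begin{lemma}\label{flat}
If (a3) holds, the forms of $\bar R_\eps-\beta^0_\eps$, indexed by $\delta=\eps^2$, are negligible.
\end{lemma}
\begin{proof}
We claim first that
\begin{equation}\label{beta}
\sup_z\int_{B(z,1)}|\beta_\eps-\beta_\eps^0|\,d\mu\to0 .
\end{equation}
In case (B) this is checked in the appendix. In case (A) we have $\bar R_\eps(x,x')=u_\eps(|x-x'|)$, where $u_\eps$ is the radial profile of $\varphi_\eps*\varphi_\eps*G-G^\eps$. By (\ref{kernels}), $|u_\eps'(r)|$ is bounded by $C\eps^{-n-1}$ for $r\le4\eps$, and by $C\eps r^{-n-2}\e^{-r/4}$ otherwise. Splitting the integral at $r=\sqrt\eps$ we find
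$$
|\beta_\eps(x)-\beta_\eps^0|=\Big|\int_0^\infty(\theta(x,r)-1)\,v_nr^nu_\eps'(r)\,dr\Big|\le CX(x,\sqrt\eps)+C\sqrt\eps ,
$$
so (\ref{beta}) follows from (a3).

By the symmetry of the kernel, the value of the form in question at $h$ is
$$
\int(\beta_\eps-\beta^0_\eps)|h|^2d\mu-\frac12\iint\bar R_\eps(x,x')|h(x)-h(x')|^2d\mu(x)\,d\mu(x').
$$
Take $h=P_tf$ with $t_0\le t\le1$ and $\|f\|\le1$. The first term tends to zero uniformly by (\ref{F}), (\ref{lip}) and (\ref{beta}). In the second one, Lemma~\ref{schur} and (\ref{lip}) show that the region $|x-x'|\le\sqrt\eps$ contributes at most $Ct_0^{-2d}\eps$, and its complement at most $C\sqrt\eps$. Thus Lemma~\ref{negl} applies.
\end{proof}

It remains to deal with the outer factors of the resolvent formula. Put $Z_\eps:=\tau_\eps G$, and let $Z:L^2(\R^d)\to L^2(\mu)$ be the operator with the kernel $G(x-z)$.

\begin{lemma}\label{trace}
We have $\|Z_\eps\|+\|Z\|\le C$ and $\|\iota^*Z_\eps-Z\|\le C\eps|\ln\eps|$.
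\end{lemma}
\begin{proof}
The measure $\tilde V_\eps dz$ satisfies (\ref{growth}) uniformly in $\eps$. For $r<\eps$ this follows from $\tilde V_\eps\le C\eps^{-2}$, while for $r\ge\eps$ the mass of $B(z,r)$ is at most $\mu(B(z,2r))$. By the Schur test, the heat kernel $p_t=g_t/4\pi t$ therefore defines operators from $L^2(\R^d)$ to $L^2(\mu)$ and to $\mathcal H_\eps$ with norms at most $C(1+t^{-1/2})$. Integrating against $\e^{-\kappa^2t}dt$ we get the first claim, and we see that $t<\eps^2$ contributes $O(\eps)$ to the difference. For $t\ge\eps^2$ and $|z-x|\le\eps$ we have $|p_t(z-\cdot)-p_t(x-\cdot)|\le C\eps t^{-1/2}p_{2t}(x-\cdot)$. The rest of the difference is thus bounded by $C\eps\int_{\eps^2}^\infty(t^{-1/2}+t^{-1})\e^{-t}dt$.
\end{proof}

\section{Convergence and stability}

Before stating the main result we show that a lower bound to the spectrum restricts the excess of the density. Here we do not assume (a2).

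\begin{lemma}\label{necess}
Assume (a1) and consider case (A). Let $\kappa=1/R\ge1$, and suppose that $H_\eps^\alpha\ge-\kappa^2$ along a sequence $\eps\to0$. Then for any $x_0\in\Gamma$ the function $f(x):=\e^{-\kappa|x-x_0|}$ satisfies
$$
\int f(x)^2X_+(x,R)\,d\mu(x)\le C\big(1+(\alpha-s_\kappa)_+\big)\|f\|^2,
$$
with $C$ independent of $x_0$, $\alpha$ and $\kappa$.
\end{lemma}
\begin{proof}
The hypothesis means that $K_\eps\le\lambda_\eps^{-1}$. Testing this on $\iota f$ we get
\begin{equation}\label{test}
\iint(\varphi_\eps*\varphi_\eps*G)(x-x')f(x)f(x')\,d\mu(x)\,d\mu(x')\le\lambda_\eps^{-1}\|f\|^2 .
\end{equation}
We regard $G$ as a decreasing function of the radius. Its mean over a sphere of radius $\rho$, centred at the distance $r$ from the origin, equals $G(\max\{r,\rho\})\,\chi(\min\{r,\rho\})$. Here $\chi\ge1$ is the radial solution of $\Delta\chi=\kappa^2\chi$ with $\chi(0)=1$. Consequently, the kernel in (\ref{test}) is at least $G(\tilde r)$, where $\tilde r:=\max\{|x-x'|,2\eps\}$. We also have $f(x')\ge f(x)\e^{-\kappa\tilde r}$.

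By scaling and the behaviour of $G$ at the origin,
$$
-v_nr^n\frac{d}{dr}\big(G(r)\e^{-\kappa r}\big)=\frac{h(\kappa r)}{2\pi r}\,,
$$
where $h$ is positive, continuous, independent of $\kappa$, and $h(u)=1+O(u)$ as $u\to0$. We have used here that the unit sphere in $\R^d$ has the area $2\pi v_n$. Hence
\begin{align*}
2\pi\!\int G(\tilde r)\e^{-\kappa\tilde r}d\mu(x')&=\int_{2\eps}^\infty\theta(x,r)h(\kappa r)\frac{dr}r\\
&\ge\ln\frac R{2\eps}-C-CX_-(x,R)+c\int_{2\eps}^R(\theta(x,r)-1)_+\frac{dr}r\,.
\end{align*}
We insert this into (\ref{test}). By (\ref{coupling}), the difference $2\pi\lambda_\eps^{-1}-\ln(R/2\eps)$ tends to $2\pi(\alpha-s_\kappa)$ plus a constant depending on $W$ only. Moreover, (a1) and a covering by balls of radius $R$ give $\int f^2X_-(\cdot,R)\,d\mu\le CR^n\le C\|f\|^2$. The claim now follows by monotone convergence.
\end{proof}

\begin{theorem}\label{main}
Let $\mu$ satisfy (a1), let $V_\eps$ be of the type (A) or (B), and let $\lambda_\eps$ obey (\ref{coupling}).
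\begin{description}
\item{\rm(i)} Assume (a2) and (a3); they hold, in particular, for any regular graph. Then $H_\eps^\alpha$ converges as $\eps\to0$, in the norm resolvent sense, to a self-adjoint operator $H^\alpha$ which depends on $\mu$ and $\alpha$ only. For all $\kappa$ large enough,
\begin{equation}\label{krein}
(H^\alpha+\kappa^2)^{-1}=G+Z^*(\alpha-Q^\kappa)^{-1}Z .
\end{equation}
The operator $H^\alpha$ differs from $-\Delta$, and coincides with it on $C_0^\infty(\R^d\setminus\Gamma)$.
\item{\rm(ii)} The assumption (a2) holds if and only if there is a $C_*$ such that
\begin{equation}\label{stab}
\liminf_{\eps\to0}\,\inf\sigma(H_\eps^\alpha)\ge-C_*(1+|\zeta_\alpha|)\quad\text{for all }\alpha\in\R .
\end{equation}
\item{\rm(iii)} If $X_+(\cdot,1)$ is not locally $\mu$-integrable, then $\inf\sigma(H^\alpha_\eps)\to-\infty$ for every $\alpha$.
\end{description}
\end{theorem}
\begin{proof}
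Assume (a2), and consider first $\tilde H_\eps:=-\Delta-\lambda_\eps\tilde V_\eps$. By (\ref{coerc}), (\ref{Lambda}) and Lemma~\ref{schur} there is a $C_1\ge C_0+1$, independent of $\alpha$ and $\kappa$, such that
\begin{equation}\label{kappa}
\kappa\ge1,\qquad\alpha-s_\kappa\ge C_1
\end{equation}
implies $\Lambda_\eps\ge1$ for all small $\eps$. We fix such a $\kappa$.

Write $\lambda_\eps^{-1}-K_\eps=D+E$, where $D$ and $E$ are the diagonal and off-diagonal parts with respect to $\mathcal H_\eps=\mathrm{Ran}\,\iota\oplus(\mathrm{Ran}\,\iota)^\perp$. The first block of $D$ is $\Lambda_\eps$. By (\ref{split}) the second one is at least $\lambda_\eps^{-1}-C$, and $\|E\|\le C$. Thus $\|D^{-1/2}ED^{-1/2}\|=O(\lambda_\eps^{1/2})$. It follows that $\lambda_\eps^{-1}-K_\eps$ is strictly positive for small $\eps$, and its inverse equals $\iota\Lambda_\eps^{-1}\iota^*+O(\lambda_\eps^{1/2})$. By the Birman--Schwinger principle $\inf\sigma(\tilde H_\eps)>-\kappa^2$, and
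\begin{align*}
(\tilde H_\eps+\kappa^2)^{-1}&=G+Z_\eps^*(\lambda_\eps^{-1}-K_\eps)^{-1}Z_\eps\\
&=G+(\iota^*Z_\eps)^*\Lambda_\eps^{-1}\,\iota^*Z_\eps+O(\lambda_\eps^{1/2}).
\end{align*}
If (a3) holds too, then Lemma~\ref{flat}, (\ref{coerc}) and (\ref{Lambda}) give
$$
(1-o(1))A_{\eps^2}\le\Lambda_\eps\le(1+o(1))A_{\eps^2}.
$$
By Lemmas~\ref{inverse} and~\ref{trace}, the resolvent then converges in norm to the right-hand side of (\ref{krein}).

In case (A) we have $H^\alpha_\eps=\tilde H_\eps$. In case (B), Lemma~\ref{graph} places $H_\eps^\alpha$ between two operators $\tilde H_\eps$ with the couplings $(1\pm C\eps)\lambda_\eps$, both of which satisfy (\ref{coupling}). Since inversion reverses operator inequalities, the lower bound and the convergence extend to $H^\alpha_\eps$. By (\ref{alphas}), the choice $\kappa^2=\max\{1,\e^{4\pi C_1}|\zeta_\alpha|\}$ satisfies (\ref{kappa}), so (a2) implies (\ref{stab}).

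The right-hand side of (\ref{krein}) is bounded, self-adjoint and not smaller than $G$, hence injective. It is therefore the resolvent of a self-adjoint operator $H^\alpha$. This operator is the norm resolvent limit of $H_\eps^\alpha$, so it does not depend on $\kappa$. It differs from $-\Delta$ because $Z\ne0$. For $\phi\in C_0^\infty(\R^d\setminus\Gamma)$ we have $Z(-\Delta+\kappa^2)\phi=\phi|_\Gamma=0$, whence $H^\alpha\phi=-\Delta\phi$. This proves (i).

In the remaining claims only case (A) has to be considered, by Lemma~\ref{graph}. Suppose that (\ref{stab}) holds, with $C_*\ge1$. Given $\kappa=1/R$ with $\kappa^2\ge2C_*$, we choose $\alpha$ so that $|\zeta_\alpha|=\kappa^2/(4C_*)$. Then Lemma~\ref{necess} applies, and $\alpha-s_\kappa$ does not depend on $\kappa$, so
\begin{equation}\label{fX}
\int f^2X_+(\cdot,R)\,d\mu\le C\|f\|^2 .
\end{equation}
Divide $\R^d$ into congruent cubes of diameter $R/4$. Let $m_i$ be their measures and $w_i$ the suprema of $f^2$ over them. Then $\sum w_i\le C$, and $f^2\ge cw_i$ on the $i$-th cube. From (\ref{Xlow}) and (\ref{fX}) we get $\sum w_im_i^2\le CR^n\sum w_im_i$, while the Schwarz inequality gives $(\sum w_im_i)^2\le C\sum w_im_i^2$. The sums are finite, hence $\|f\|^2\le CR^n$. Since $f\ge\e^{-2}$ on $B(x_0,2R)$, the estimate (\ref{fX}) now yields (a2) for $R\le R_0:=(2C_*)^{-1/2}$. For $R_0<R\le1$ we use $X_+(x,R)\le X_+(x,R_0)+C$ and a covering by balls of radius $R_0$. This completes the proof of (ii).

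Finally, if $\inf\sigma(H^\alpha_\eps)$ stays bounded along a sequence $\eps\to0$, Lemma~\ref{necess} shows that $X_+(\cdot,R)$ is locally integrable for some $R\le1$. The same is then true for $R=1$, which proves (iii).
\end{proof}

\begin{remarks}
{\rm In (a)--(c) we suppose that $\Gamma\subset\R^3$ is an infinite curve with an arc-length parametrization $\gamma$. We write $\rho=|\gamma(s)-\gamma(s')|$ and $\ell=|s-s'|$, and we assume the chord-arc condition $\rho\ge c\ell$.

(a) \emph{The limit is the usual leaky-wire Hamiltonian.} For the asymptotically straight, $C^1$ and piecewise $C^2$ curves considered in \cite{EK}, it is shown there that the kernel $G(\rho)-G(\ell)\ge0$ defines a bounded operator $B_\kappa$. It is also shown that the operator defined by the logarithmic boundary conditions with the parameter $\alpha$ has the resolvent (\ref{krein}), with $Q^\kappa$ replaced by
\begin{equation}\label{EKQ}
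s_\kappa-\frac1{4\pi}\ln\Big(1+\frac{p^2}{\kappa^2}\Big)+B_\kappa,\qquad p=-i\frac d{ds}\,.
\end{equation}
This operator coincides with our $Q^\kappa$. Indeed, for a straight line $T_t=\e^{-tp^2}$, and (\ref{q}) with $\delta=0$ gives the first two terms of (\ref{EKQ}). The forms $q_{\eps^2}$ of $\Gamma$ and of the line differ by the non-negative kernel $G^\eps(\rho)-G^\eps(\ell)$, which increases to that of $B_\kappa$ as $\eps\to0$. By (\ref{coerc}), the domain of $q_0$ consists in both cases of those $f$ for which $q_\delta[f]$ stays bounded. Hence the domains agree and the forms differ by $B_\kappa$.

(b) \emph{The assumption (a2) is equivalent to (\ref{tangent}).} The quantity $2r(\theta(\gamma(s),r)-1)$ is the measure of the set $\{s':\rho<r\le\ell\}$, and therefore
$$
X_+(\gamma(s),R)=\frac12\int\Big(\frac1\rho-\frac1{\min\{\ell,R\}}\Big)_+ds'=\frac12\int_{\ell<R}\Big(\frac1\rho-\frac1\ell\Big)ds'+O(1).
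$$
As in the theory of knot energies \cite{Bl}, we use the identity
$$
\ell^2-\rho^2=\frac12\int_s^{s'}\!\!\int_s^{s'}|\gamma'(u)-\gamma'(v)|^2du\,dv
$$
and the fact that $\rho^{-1}-\ell^{-1}$ is comparable to $\ell^{-3}(\ell^2-\rho^2)$. For $u<v$, the integral of $\ell^{-3}$ over $s<u$, $s'>v$ equals $\frac12|u-v|^{-1}$, and a fixed part of it comes from $\ell\le2|u-v|$. The equivalence thus follows from Fubini's theorem. In particular, a uniformly H\"older continuous tangent is sufficient, and finitely many corners are allowed.

(c) \emph{Continuity of the tangent is not sufficient.} Let $\Gamma$ be the planar graph of the $C^1$ function $y(u)=\sum_{m\ge1}m^{-2}\nu_m^{-1}\sin(\nu_mu)$ with the frequencies $\nu_m=2^{2^m}$. By Parseval's identity,
$$
\int_0^1\!\int_0^{2\pi}|y'(u+r)-y'(u)|^2du\,\frac{dr}r=4\pi\sum_mm^{-4}\int_0^1\sin^2\frac{\nu_mr}2\,\frac{dr}r=\infty .
$$
The computation in (b) shows that claim (iii) applies, so $\inf\sigma(H^\alpha_\eps)\to-\infty$ for all $\alpha$.

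(d) \emph{Scope of the result.} Under the hypotheses of (i) the operators have a common lower bound, hence $\inf\sigma(H_\eps^\alpha)\to\inf\sigma(H^\alpha)$ and no spectrum escapes to $-\infty$. The necessity in (ii) refers to the bound (\ref{stab}); we do not claim that (a2) is necessary for convergence at a single value of $\alpha$. We have also not treated sign-changing profiles, or the scalings based on a zero-energy resonance.}
\end{remarks}

\section*{Appendix: regular graphs}

\begin{proof}[Proof of Lemma~\ref{graph}]
By (\ref{nocusp}) the angles between the edges at a vertex are bounded from below, so the vertex degrees are bounded. The same condition shows that for $r<c/2$ the part of $\Gamma$ in a ball of radius $r$ is contained in boundedly many arcs of length at most $Cr$. Hence $c\le\theta\le C$ on $\Gamma\times(0,1]$, and a unit ball meets boundedly many edges.

Let $\ell(x)$ be the minimum of one and the distance along $\Gamma$ from $x$ to the nearest vertex. If $r<c\ell(x)$, all the points of $\Gamma\cap B(x,r)$ lie on the edge of $x$, within the arc distance $r/c$. The chord of an arc of length $u$ lies between $u-Cu^3$ and $u$, so $1\le\theta(x,r)\le1+Cr^2$ for such $r$. Therefore
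$$
X(x,R)\le CR^2+C\ln_+\frac R{c\ell(x)}\,,\qquad\int_{B(z,1)}X(x,R)\,d\mu(x)\le CR ,
$$
which implies (a1)--(a3).

If $z=\Phi_j(s,y)$ with $|y|\le\eps$, then $|z-\gamma_j(s)|\le\eps$ and $(z-\gamma_j(s))\cdot\gamma_j'(s)=0$. Such points $\gamma_j(s)$ lie on boundedly many arcs of length at most $C\eps$. On each of them the last scalar product has the derivative $-1+O(\eps)$, so it vanishes at most once. The sum defining $V_\eps(z)$ thus has boundedly many nonzero terms, and $V_\eps\le C\eps^{-2}$. By the area formula, $\tilde V_\eps$ is given by the same sum with each term divided by the modulus of the Jacobian of $\Phi_j$, which is $1+O(\eps)$.
\end{proof}

\begin{proof}[Proof of (\ref{beta}) in case (B)]
Fix a large $L$, let $\eps<L^{-2}$, and take $x=\gamma_j(s)$ with $\ell(x)>\sqrt\eps$. By (\ref{nocusp}) and Lemma~\ref{schur}, the points with $d_\Gamma(x,x')>L\eps$ contribute at most $C/L$ to $\beta_\eps(x)$. The same is true for the straight line and $\beta^0_\eps$.

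On the cylinder $|s'-s|\le L\eps$, $|y|\le\eps$, the Jacobi matrix of $\Phi_j$ differs from a fixed orthogonal matrix by $O(L\eps)$. Hence $\Phi_j$ changes all the distances there by a factor $1+O(L\eps)$. By (\ref{kernels}), the contributions of this cylinder to $\beta_\eps(x)$ and to $\beta^0_\eps$ differ by at most $C_L\eps$.

The points with $\ell(x)\le\sqrt\eps$ have measure $O(\sqrt\eps)$ in any unit ball, and $\beta_\eps-\beta^0_\eps$ is uniformly bounded. Letting first $\eps\to0$ and then $L\to\infty$ we obtain (\ref{beta}).
\end{proof}

\end{document}
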